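\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\title{Double-dimer loops in the biased Aztec diamond:\\
a short proof of the $\CLE_4$ limit}
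\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Z.~Li proved that the loops formed by two independent biased domino
tilings of the Aztec diamond converge, as curves, to an explicit
diffeomorphic image of nested $\CLE_4$. We give a short proof for
every bias. A rotation of two polynomial variables splits the
Kasteleyn matrix into paths. In the rotated basis the monodromy
observables converge by dominated convergence, with no saddle points
and no estimate at or beyond the arctic ellipse. We also show that a
rare event in a slab stays rare when long strands may be reversed one
by one. Such a reversal turns a thin excursion or a backtracking arc
into a double step of the height function, and double steps are rare
because $\CLE_4$ loops are disjoint. This replaces the two-particle
crossing estimate of the original proof.
\end{abstract}

\section{Introduction}

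The unit squares centred at the points $(m,n)\in(\ZZ+\frac12)^2$ with
$|m|+|n|\le N$ make up the Aztec diamond of order $N$. Its domino
tilings are the perfect matchings of the graph of adjacent centres.
Fix $a>0$, and let $M^1,M^2$ be independent matchings, each chosen
with probability proportional to $a^{\#\{\text{vertical edges}\}}$.
Their symmetric difference is a family of disjoint simple loops. We
write $\mathcal L_N$ for this family scaled by $1/N$.

Kenyon conjectured that double-dimer loops are described by the nested
conformal loop ensemble $\CLE_4$ of~\cite{Sheffield,SW}, and he
introduced monodromy observables for their homotopy
classes~\cite{Kenyon}. In the half-plane these classes converge by the
work of Dub\'edat~\cite{Dubedat}, Basok and Chelkak~\cite{BC}, and Bai
and Wan~\cite{BW}. Homotopy classes cannot detect an arc that is
traced forwards and then backwards, so more is needed for convergence
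of curves. That was obtained for the half-plane in~\cite{HP}, and by
Li for the Aztec diamond~\cite{Li} and for isoradial double
graphs~\cite{Li2}. These three proofs use a quantitative estimate for
signed crossings of short segments. We reprove the theorem
of~\cite{Li} without such an estimate, and without asymptotics for the
entries of the inverse Kasteleyn matrix of the diamond.

\subsection{Loop collections and the main theorem}

For continuous loops put
$d_{\rm curv}(\gamma,\gamma')=\inf_\varphi
\|\gamma-\gamma'\circ\varphi\|_\infty$, where $\varphi$ runs over the
circle homeomorphisms of both orientations. Modulo distance zero, and
with constants allowed, planar loops form a complete separable metric
space (cf.~\cite{AB}). Let $\mathcal X$ be the set of multisets of
nonconstant loops in $\{|\Re z|+|\Im z|\le1\}$ having finitely many
members above each positive diameter. The distance $d_{\rm coll}$ of
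two such multisets is the infimum of the $r$ for which some partial
pairing matches loops within $d_{\rm curv}$-distance $r$ and leaves
unmatched only loops of diameter at most $2r$. On the unit disk $\DD$
define
\[
 \Psi(w)=\frac{2(\Re w+\ii a\,\Im w)}{\sqrt{1+a^2}\,(1+|w|^2)} .
\]

\begin{theorem}[Global curve limit; Li~\cite{Li}]\label{thm:main}
For each $a>0$, the collections $\mathcal L_N$ converge in law in
$(\mathcal X,d_{\rm coll})$ to
$\mathcal C=\Psi(\CLE_4^{\rm nested}(\DD))$.
\end{theorem}

We use the following standard properties of nested $\CLE_4$. Its law
is invariant under conformal and anticonformal maps. Its loops are
disjoint Jordan curves in $\DD$, and finitely many exceed each
positive diameter. A given point almost surely lies on no loop and
inside infinitely many. In particular the loops have zero area.

\subsection{Diagonal sections and the liquid ellipse}
\label{sec:coordinates}

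Write a point of the rescaled plane as
$(s-y)+\ii(s+y-1)-(1+\ii)/(2N)$. This is a similarity followed by a
vanishing translation, so we work in the $(s,y)$-plane from now on,
with $s$ horizontal. In units of $1/N$, the white vertices are
$(r,x)$ with $1\le r\le N$, $0\le x\le N$, and the black vertices are
$(r+\frac12,i+\frac12)$ with $0\le r\le N$, $0\le i<N$. Edges of
slope $1$ have weight $a$ and edges of slope $-1$ have weight $1$.

\emph{Section} $r$ is the set of white vertices $(r,\cdot)$.
\emph{Layer} $r$ is the set of edges at the black vertices
$(r+\frac12,\cdot)$. The \emph{slab} $[r,r']$ is the union of the
layers $r,\dots,r'-1$. The \emph{state} $S_r$ of a matching is the set
of $x$ for which $(r,x)$ is matched to the right, with
$S_0=\varnothing$ and $S_{N+1}=\{0,\dots,N\}$. Accordingly, a
\emph{matching of a slab} with end states $S,S'$ covers all vertices
strictly inside it, the sites $S$ on its left section, and the
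complement of $S'$ on its right section. The size of the state grows
by one in each layer.

For a point $z$, let $z_N$ be the nearest point of the grid
$N^{-1}(\ZZ\times(\ZZ+\frac12))$, whose points are centres of lattice
faces. The reflection
\begin{equation}\label{eq:reflection}
 (s,y)\longmapsto\bigl(y+\tfrac1{2N},\,s-\tfrac1{2N}\bigr)
\end{equation}
preserves this grid and the law of $\mathcal L_N$. Each result on
vertical slabs therefore has a horizontal counterpart.

Let $\Omega\subset(0,1)^2$ be the ellipse $\Psi(\DD)$ in these
coordinates. We parametrize it by the upper half-plane $\HH$:
\begin{equation}\label{eq:q}
 s(q)=\frac{|q|^2}{1+|q|^2},\qquad
 y(q)=\frac{|1+aq|^2}{(1+a^2)(1+|q|^2)} .
\end{equation}
Indeed, put
\[
 (n_1,n_2,n_3)=\frac{(2\Re q,\,2\Im q,\,|q|^2-1)}{1+|q|^2},\qquad
 w=\frac{(n_3-an_1)+\ii(n_1+an_3)}{\sqrt{1+a^2}\,(1+n_2)} .
\]
Substitution gives $\Psi(w)=(s-y)+\ii(s+y-1)$. The bijection
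$q\mapsto w$ from $\HH$ to $\DD$ is composed of two stereographic
projections and an isometry of the sphere. Hence $\mathcal C$ has the
law of the image under~\eqref{eq:q} of nested $\CLE_4$ in $\HH$.

\subsection{Proof structure}

\paragraph{(A) Tightness (Sections~\ref{sec:transfer}--\ref{sec:traversals}).}
The probability that an event can be produced by reversing strands is
controlled by the norm of a restricted transfer matrix. Directing all
strands the same way bounds the number of traversals of a slab.

\paragraph{(B) Rare events stay rare (Section~\ref{sec:rare}).}
If the reversals create no net flux, that norm is small whenever the
original probability is small.

\paragraph{(C) Finitely many punctures (Section~\ref{sec:punctures}).}
With cuts along sections, Kenyon's determinant is built from
asymptotically Toeplitz matrices and exponentially decaying diagonal
ones. Its limit is the same as in the half-plane.

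\paragraph{(D) Curves (Section~\ref{sec:curves}).}
By (C) the interiors of the loops converge in $L^1$, so double steps
of the height are rare. By (B) no two arcs of a limiting loop cancel.
This determines the limiting curves.

\paragraph{Relation to the original proof.}
We rely on the same outside results as~\cite{Li}; they are stated in
Section~\ref{sec:inputs}. No result of~\cite{HP,Li,Li2} is assumed.
\begin{enumerate}[leftmargin=*]
\item \emph{What is replaced.}
Step (B) takes the place of the two-particle insertion, its operator
bound and the sign analysis in~\cite[Sections~5--6]{Li}.
Lemma~\ref{lem:aztec} takes the place of the word-length bounds,
contour integrals, saddle points, arctic estimates and frozen-region
estimates in~\cite[Sections~8--9]{Li}. The quantitative by-products of
those sections are not recovered.
\item \emph{What is kept.}
Step (A) condenses~\cite[Sections~2--4]{Li}, which builds
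on~\cite{HP}; the transfer formula, the deep arches, the cap bound and
the recursion come from there. So do the removal of diagonal blocks,
the comparison with the half-plane, and the two configurations
excluded in the last step~\cite[Sections~7, 9.6 and 10]{Li}.
\item \emph{Other sources.}
The Krawtchouk structure is due to Johansson~\cite{Johansson}, and
Kuperberg~\cite{Kuperberg} reduced the Kasteleyn matrix of the diamond
by a triangular change of basis. Toeplitz limits of recurrence
matrices were used for linear statistics by Breuer and
Duits~\cite{BD,Duits}. Lemma~\ref{lem:moments} is a finite form of the
boson--fermion correspondence.
\end{enumerate}

\section{Exact transfer by a rotation of variables}
\label{sec:transfer}

\subsection{The Kasteleyn matrix}

Let $V$ and $V'$ be the spaces of real homogeneous polynomials in
$X,Y$ of degrees $N$ and $N-1$. Use the inner product
$\langle f,g\rangle=f(\partial_X,\partial_Y)g$. It is rotation
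invariant, monomials are orthogonal, and $\|X^mY^n\|^2=m!\,n!$. Let
$\varepsilon_x$ and $\varepsilon_i'$ be the normalizations of
$X^{N-x}Y^x$ and $X^{N-1-i}Y^i$. Through these bases $V$ is the space
of functions on a section, and $V'$ that of functions on the black
vertices of a layer. Put
\[
 U=\frac{aX+Y}{\sqrt{1+a^2}},\qquad W=\frac{aY-X}{\sqrt{1+a^2}},
\]
and, for $p_0,\dots,p_N\in V'$, define
\begin{equation}\label{eq:K}
 (Kp)_r=Up_r-Wp_{r-1},\qquad 1\le r\le N .
\end{equation}
In the monomial bases the entries of $\sqrt{1+a^2}\,K$ are the edge
weights, with one minus sign on each face. Normalizing the monomials
multiplies the weights at each vertex by a constant and does not
change the measure. So we take $|K(w,b)|$ as edge weights, and $K$ is
a Kasteleyn matrix.

Let $u_j=U^{N-j}W^j$ and $u_j'=U^{N-1-j}W^j$. Their normalizations
$\psi_j,\psi_j'$ are orthonormal bases, and
\[
 U\psi_j'=\sqrt{N-j}\,\psi_j,\qquad W\psi_j'=\sqrt{j+1}\,\psi_{j+1}.
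\]
Put $\lambda_j=\sqrt{(N-j)/(j+1)}$. For $j<N$,
\begin{equation}\label{eq:gap}
 \frac{\|u_j\|}{\|u_{j+1}\|}=\lambda_j,\qquad
 \frac{\lambda_{j+1}}{\lambda_j}
 =\sqrt{\Bigl(1-\frac1{N-j}\Bigr)\Bigl(1-\frac1{j+2}\Bigr)}
 \le e^{-1/N}.
\end{equation}

The position operator $\hat y\varepsilon_x=(x/N)\varepsilon_x$ is
\[
 \hat y=\frac{Y\partial_Y}{N}
 =\frac{(U+aW)(\partial_U+a\partial_W)}{(1+a^2)N}.
\]
It is thus tridiagonal in the basis $(\psi_j)$. As $j/N\to s\in(0,1)$,
\begin{equation}\label{eq:jacobi}
 \hat y_{jj}\to\frac{1-s+a^2s}{1+a^2},\qquad
 \hat y_{j,j+1}=\hat y_{j+1,j}\to
 \beta:=\frac{a\sqrt{s(1-s)}}{1+a^2}.
\end{equation}
The limit is the Toeplitz matrix with symbol
$\theta\mapsto y\bigl(\sqrt{s/(1-s)}\,e^{\ii\theta}\bigr)$, where $y$
is the function in~\eqref{eq:q}.

\subsection{The transfer matrix}

For subsets $S,I$ of $\{0,\dots,N\}$, let $\varepsilon_S$ and $\psi_I$
be the wedge products in increasing order. We regard $\Lambda^pV$ as
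the space of functions of a state of size $p$. Let $T(S',S)$ be the
total weight of the matchings of one layer with end states $S,S'$.

\begin{proposition}[Exact transfer]\label{prop:transfer}
With $I^+=\{0\}\cup(I+1)$,
\[
 T\psi_I=\pm\sqrt{N!}\,\Bigl(\prod_{j\in I}\lambda_j\Bigr)\psi_{I^+},
\]
the right side being zero if $N\in I$.
\end{proposition}

\begin{proof}
Expand $\omega=\bigwedge_i(U\varepsilon_i'\oplus W\varepsilon_i')$ in
$\Lambda^N(V\oplus V)=\bigoplus_p\Lambda^pV\otimes\Lambda^{N-p}V$,
ignoring signs that depend only on $p$. The terms proportional to
$\varepsilon_S\otimes\varepsilon_{(S')^c}$ are the matchings of the
layer. On each side the white partners appear in increasing order, so
sorting the factors gives a sign $(-1)^i$ for each black vertex $i$
matched to the right. The coefficient of $\varepsilon_x$ in
$W\varepsilon_i'$ has sign $-(-1)^{x-i}$. The total sign is therefore
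$\prod_{x\notin S'}(-1)^x$, which is the sign in the Hodge dual
$*\varepsilon_{S'}=\pm\varepsilon_{(S')^c}$. So the $p$th component of
$\omega$ is $\sum T(S',S)\,\varepsilon_S\otimes*\varepsilon_{S'}$.

Up to sign, $\omega$ and $*$ do not depend on the orthonormal bases.
Hence also
\[
 \omega=\pm\bigwedge_{j<N}
 \bigl(\sqrt{N-j}\,\psi_j\oplus\sqrt{j+1}\,\psi_{j+1}\bigr)
 =\sum_{I\not\ni N}\pm\sqrt{N!}\,\Bigl(\prod_{j\in I}\lambda_j\Bigr)
 \psi_I\otimes*\psi_{I^+}.\qedhere
\]
\end{proof}

The \emph{energy} of $I=\{j_0<\dots<j_{p-1}\}$ is
$e(I)=\sum_i(j_i-i)$. Note that $e(I^+)=e(I)$. Put
$\phi_p=\psi_{\{0,\dots,p-1\}}$ and
$\tau_p=\sqrt{N!}\,\lambda_0\cdots\lambda_{p-1}$. By~\eqref{eq:gap},
\begin{equation}\label{eq:decay}
 \|T\psi_I\|\le\tau_{|I|}\,e^{-e(I)/N},\qquad
 \frac{\tau_{p+k}\tau_{p-k}}{\tau_p^2}
 =\prod_{i=0}^{k-1}\frac{\lambda_{p+i}}{\lambda_{p-1-i}}
 \le e^{-k^2/N}.
\end{equation}
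In particular $T$ has norm $\tau_p$ on $\Lambda^pV$.

The partition functions to the left and to the right of section $r$,
as functions of the state, are $L_r=T^r\varepsilon_\varnothing$ and
$R_r=(T^*)^{N+1-r}\varepsilon_{\{0,\dots,N\}}$. Both are multiples of
$\phi_r$. Hence $S_r$ has law $\phi_r^2$, and the full partition
function is
\begin{equation}\label{eq:Z}
 Z=\|L_r\|\,\|R_{r'}\|\,\tau_r\cdots\tau_{r'-1}\qquad(r\le r').
\end{equation}

Let $E$ be a set of pairs of matchings of the slab $[r,r']$ whose left
states satisfy $|S^1|+|S^2|=2r$. The \emph{flux} $|S^1|-|S^2|$ of a
pair is the same on every section of the slab. Define the matrix
$\TT_{r,r'}[E]$, indexed by the pairs of right and left end states, to
be the total weight of the pairs in $E$ with those end states, divided
by $(\tau_r\cdots\tau_{r'-1})^2$. Without the restriction $E$ we write
$\TT_{r,r'}$. By~\eqref{eq:decay}, its block of flux $2k$ has norm at
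most $e^{-(r'-r)k^2/N}$. The entries are nonnegative, so restricting
to $E$ cannot increase a norm.

\section{Reversal of strands and traversal counts}
\label{sec:traversals}

Direct the edges of $M^1$ from white to black and those of $M^2$ from
black to white. This orients the loops. The flux of a pair of
matchings of a slab is then the net number of rightward crossings of a
vertical line.

\begin{definition}[Deep arches and strands]\label{def:strands}
Fix sections $r_0<r_1<r_2<r_3$. The two \emph{caps} are the parts of
the graph to the left of $r_1$ and to the right of $r_2$. If a loop is
not contained in a cap, its edges in that cap form paths called
\emph{arches}. An arch is \emph{deep} if it visits $r_0$ or $r_3$, and
$d$ denotes the number of deep arches. Deleting them leaves intact
loops and open paths; the paths are the \emph{strands}.

Reversing a strand, that is, exchanging $M^1$ and $M^2$ along it,
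gives another pair of matchings of $[r_1,r_2]$. For a set $E$ of such
pairs, $E^*$ is the event that reversing some set of strands produces
a pair in $E$.
\end{definition}

\begin{lemma}[Reversal bound]\label{lem:reversal}
$\EE[4^{-d}\one_{E^*}]\le\|\TT_{r_1,r_2}[E]\|$.
\end{lemma}

\begin{proof}
\emph{Factorization.}
A \emph{partial orientation} is an undirected superposition of two
perfect matchings, with a direction chosen on each strand and each
intact loop. To each $(M^1,M^2)\in E^*$ assign a partial orientation
that lies in $E$, by reversing strands. At most $d$ loops are not
intact, so this map is at most $2^d$-to-one. Hence
$Z^2\EE[4^{-d}\one_{E^*}]$ is at most the sum of
$2^{-d}\times(\text{edge weight})$ over the partial orientations in
$E$. Cutting at $r_1$ and $r_2$, this sum equals
\[
 (\tau_{r_1}\cdots\tau_{r_2-1})^2
 \bigl\langle v_R,\TT_{r_1,r_2}[E]v_L\bigr\rangle,
 \qquad
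 v_L(S^1,S^2)=\sum_Cw(C)\,2^{\ell(C)-d(C)} .
\]
Here $C$ runs over the multisets of edges of the left cap that cover
$(r_1,x)$ exactly $2-\one_{S^1}(x)-\one_{S^2}(x)$ times and all other
vertices twice, and in which every arch that is not deep joins
$S^1\setminus S^2$ to $S^2\setminus S^1$. The edge weight of $C$ is
$w(C)$, and it has $\ell(C)$ loops and $d(C)$ deep arches. The vector
$v_R$ is defined likewise. If no arch is declared deep, the same
formula gives $L_{r_1}\otimes L_{r_1}$.

\emph{The cap norm.}
Expand $\|v_L\|^2$ as a sum over pairs $C,C'$ with equal
multiplicities on the section. Their arches join up into cycles. It
remains to assign each end of an arch to $S^1$ or to $S^2$. A cycle
without deep arches admits two assignments. A cycle with $n\ge1$ deep
arches admits $2^n$ and carries the factor $2^{-n}$, so it contributes
$1$. In the expansion of $\|L_{r_1}\otimes L_{r_1}\|^2$ every cycle
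contributes $2$. Thus $\|v_L\|\le\|L_{r_1}\|^2$, and similarly
$\|v_R\|\le\|R_{r_2}\|^2$. Now use~\eqref{eq:Z}.
\end{proof}

A \emph{traversal} of a slab $J$ is a subarc of a loop that joins its
two end sections and otherwise stays strictly between them. Let $m(J)$
be the number of traversals. A deep arch contains two traversals of an
outer slab, so
\begin{equation}\label{eq:d}
 2d\le m([r_0,r_1])+m([r_2,r_3]).
\end{equation}

\begin{proposition}[Traversals]\label{prop:traversals}
For each $\eta>0$, $\PP\{m(J)\ge k\}\to0$ as $k\to\infty$, uniformly
in $N$ and in the slabs $J\subset[1,N]$ with at least $\eta N$ layers.
\end{proposition}

\begin{proof}
Let $J=[r_0,r_3]$ have $\Delta\ge4$ layers, and let $J'=[r_0,r_1]$ and
$J''=[r_2,r_3]$ have $\lfloor\Delta/4\rfloor$ layers each. Each
traversal of $J$ contains its own strand joining $r_1$ to $r_2$.
Direct all strands joining $r_1$ to $r_2$ to the right. The other
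strands and the intact loops carry no flux, so $m(J)\ge k$ implies
$\{\text{flux}\ge k\}^*$. Lemma~\ref{lem:reversal} and~\eqref{eq:d}
give
\[
 \PP\{m(J)\ge k\}\le\PP\{m(J')\ge8k\}+\PP\{m(J'')\ge8k\}
 +4^{8k}e^{-\Delta k^2/(8N)} .
\]
Iterate, starting from $\Delta\ge\eta N$ and $k\ge8/\eta$. Step $i$
involves $2^i$ slabs with $\lfloor\Delta/4^i\rfloor$ layers and the
threshold $8^ik$. No slab has more than $2N$ traversals, so we stop
when $8^ik>2N$. Until then $\Delta/4^i\ge\eta k/2\ge4$. Therefore
\[
 \PP\{m(J)\ge k\}\le\sum_{i\ge0}2^i\,4^{8^{i+1}k}e^{-\eta16^ik^2/16},
\]
which tends to zero as $k\to\infty$.
\end{proof}

List the loops of $\mathcal L_N$ as $\gamma_{N,1},\gamma_{N,2},\dots$
in order of decreasing diameter, and complete the list with copies of
a fixed constant loop.

\begin{corollary}[Tightness]\label{cor:tight}
For each $\epsilon>0$, the number of loops of $\mathcal L_N$ of
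diameter greater than $\epsilon$ is tight. For each $j$, the sequence
$(\gamma_{N,j})_N$ is tight for $d_{\rm curv}$.
\end{corollary}

\begin{proof}
Cut each loop whenever it reaches distance $\epsilon/2$ from the
previous cut point. For large $N$, each piece except the last contains
a traversal of one of a fixed finite number of vertical or horizontal
slabs of width comparable to $\epsilon$. The total number of such
pieces is therefore tight, which proves the first claim. A loop with
at most $n$ pieces is within $2\epsilon$ of a polygon with at most $n$
vertices in a fixed finite $\epsilon$-net. Apply this for
$\epsilon=2^{-i}$ with summable error probabilities. Then with
probability close to one all loops lie in a fixed totally bounded set.
\end{proof}

\section{Rare events remain rare under reversal}
\label{sec:rare}

Let $\mathcal H_D\subset\Lambda^rV$ be spanned by the $\psi_I$ with
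$e(I)\le D$. When $D\le r\le N-D$, these $I$ correspond, through the
numbers $j_i-i$, to the partitions of size at most $D$. In particular
$\dim\mathcal H_D$ does not depend on $N$.

\begin{lemma}[States of bounded energy]\label{lem:moments}
Let $r/N\to s\in(0,1)$ and fix $D$. For large $N$, each
$\psi_I\in\mathcal H_D$ has the form $g_I\phi_r$, where $g_I$ is a
function of the state and $\EE g_I(S_r)^4$ is bounded in $N$.
\end{lemma}

\begin{proof}
\emph{Moments of power sums.}
Let $\Xi_k(S)$ be $\sum_{x\in S}(x/N)^k$ minus its mean under
$\phi_r^2$. Multiplication by the uncentred sum applies $\hat y^k$ to
each wedge factor in turn. An off-diagonal entry of $\Xi_k$ in the
basis $(\psi_I)$ thus moves one index by at most $k$, and has modulus
at most $1$. The diagonal entry is
$\sum_{j\in I}(\hat y^k)_{jj}-\sum_{j<r}(\hat y^k)_{jj}$, of modulus
at most $e(I)$. So $\Xi_k$ maps $\mathcal H_n$ to $\mathcal H_{n+k}$
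with norm bounded in $N$. For a partition $\mu$ put
$\Xi_\mu=\prod_i\Xi_{\mu_i}$. Then
$\Xi_\mu\phi_r\in\mathcal H_{|\mu|}$, and
$\EE\Xi_\mu^4=\|\Xi_\mu^2\phi_r\|^2$ is bounded.

\emph{Spanning.}
The part of $\Xi_k$ that raises the energy by $k$ replaces one factor
$\psi_j$ by $\psi_{j+k}$. On $\mathcal H_D$ only $j=r+O(1)$ can occur,
and the coefficient tends to $\beta^k$ by~\eqref{eq:jacobi}. Identify
$\psi_I$ with the alternant $\det(t_i^{\,j})_{i\le r,\,j\in I}$, which
is a Schur polynomial times the Vandermonde determinant. The limiting
operation is then multiplication by $\beta^k\sum_it_i^k$. In degree
$n\le r$, products of power sums and Schur polynomials are two bases
of the symmetric polynomials, and the transition matrix does not
depend on $r$~\cite[Section~I.7]{Macdonald}.

The square matrix that expresses the vectors $\Xi_\mu\phi_r$,
$|\mu|\le D$, in the basis $(\psi_I)$ of $\mathcal H_D$ is therefore
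bounded and block triangular, and its diagonal blocks have invertible
limits. Its inverse is bounded for large $N$. So $g_I$ may be taken to
be a combination of the $\Xi_\mu$ with bounded coefficients.
\end{proof}

Fix $c$ and $h>0$ with $[c-5h,c+5h]\subset(0,1)$, and put
$r(t)=\lfloor(c+th)N\rfloor$. In Definition~\ref{def:strands} take
\[
 (r_0,r_1,r_2,r_3)=\bigl(r(-4),r(-3),r(3),r(4)\bigr),
\]
and call $\Sigma=[r(-2),r(2)]$ the \emph{inner slab}.

\begin{proposition}[Stability of rare events]\label{prop:rare}
For every $\epsilon>0$ there is $\epsilon'>0$ with the following
property for all large $N$. If $E$ is a set of pairs of matchings of
$\Sigma$ with zero flux and $\PP(E)<\epsilon'$, then
$\PP(E^*)<\epsilon$.
\end{proposition}

\begin{proof}
On the block of zero flux,
\[
 \TT_{r_1,r_2}[E]=\TT_{r(2),r_2}\;\TT_\Sigma[E]\;\TT_{r_1,r(-2)},
\]
and each factor has norm at most $1$. Insert the projection onto
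$\mathcal H_D\otimes\mathcal H_D$ on both sides of $\TT_\Sigma[E]$.
By~\eqref{eq:decay}, this changes the product by at most $2e^{-hD/2}$
in norm. By Lemma~\ref{lem:moments} and~\eqref{eq:Z}, each of the
boundedly many remaining entries of $\TT_\Sigma[E]$ in the basis
$\psi_I\otimes\psi_{I'}$ has the form
\[
 \EE\bigl[\one_E\,g_{I_1}(S^1_{r(-2)})\,g_{I_2}(S^1_{r(2)})\,
 g_{I_3}(S^2_{r(-2)})\,g_{I_4}(S^2_{r(2)})\bigr].
\]
This is $O(\PP(E)^{1/2})$ by the Cauchy--Schwarz inequality and the
independence of $M^1$ and $M^2$. Lemma~\ref{lem:reversal} now gives,
for every $n$,
\[
 \PP(E^*)\le\PP\{d>n\}+4^n\bigl(2e^{-hD/2}+C_D\,\PP(E)^{1/2}\bigr).
\]
The variable $d$ is tight by~\eqref{eq:d} and
Proposition~\ref{prop:traversals}. Choose $n$, then $D$, then
$\epsilon'$.
\end{proof}

\section{The finite-puncture limit}
\label{sec:punctures}

\subsection{Correlators and quoted results}
\label{sec:inputs}

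Take $m$ punctures in a simply connected domain, joined to the
boundary by disjoint cuts. Choose a positive direction of crossing for
each cut. The \emph{lamination} of a collection of disjoint simple
loops is the multiset of free homotopy classes of its loops that
surround at least two punctures. Let $A=(A_1,\dots,A_m)$ be complex
$2\times2$ matrices with $A_i^2=0$. Along a loop, multiply the
matrices $1\pm A_i$ in the order of its crossings, with the sign of
the crossing. This describes all $\mathrm{SL}_2(\mathbb C)$
representations that are unipotent at the punctures. Let $t_\Gamma(A)$
be the product of the half-traces over the loops of a lamination
$\Gamma$. The \emph{correlator} of a random collection is
$F(A)=\EE\,t_\Gamma(A)$.

For a bipartite graph with Kasteleyn matrix $K$, let $K_i$ retain only
the entries $K(w,b)$ of the edges crossing cut $i$, each multiplied by
the sign of the crossing from $w$ to $b$. Let $P_i$ be the projection
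onto the white ends of these edges. In our applications these sets of
vertices are disjoint. Put $C_{ij}=K_iK^{-1}P_j$. We quote three
results.

\begin{enumerate}[label=\textnormal{(Q\arabic*)},leftmargin=*]
\item\label{Q:det}
\emph{Kenyon's identity}~\cite{Kenyon}. For double dimers on a finite
planar bipartite graph,
$F(A)=\det(K\otimes1+\sum_iK_i\otimes A_i)/(\det K)^2$. Equivalently,
\begin{equation}\label{eq:kenyon}
 F(A)=\det\bigl(1+[C_{ij}\otimes A_i]_{i,j=1}^m\bigr).
\end{equation}

\item\label{Q:coeff}
\emph{Coefficients}~\cite[Theorem~1.4]{BC}. There are a compact set
$\mathcal K$ of nilpotent tuples and constants $c_\Gamma$ such that
every finite sum $f=\sum_\Gamma p_\Gamma t_\Gamma$ satisfies
$|p_\Gamma|\le c_\Gamma\sup_{\mathcal K}|f|$.

\item\label{Q:half}
\emph{The half-plane.} Consider uniform double dimers on
$N^{-1}\ZZ^2\cap\HH$, defined by Temperleyan exhaustion. Their
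lamination at fixed punctures converges in law to that of nested
$\CLE_4$ in $\HH$ (\cite[Theorem~1]{Dubedat},
\cite[Corollaries~1.6--1.7]{BC} and~\cite{BW};
see~\cite[Theorem~4.2]{BI}). Formula~\eqref{eq:kenyon} holds for this
model with $K(w,b)=b-w$ and
\begin{equation}\label{eq:half-inverse}
 K^{-1}(b,w)=\frac1{2\pi}\sum_{\mu,\nu\in\{0,1\}}
 \frac{(-\chi_b)^\mu(-\chi_w)^\nu}{b^{(\mu)}-w^{(\nu)}}
 +O\Bigl(\frac1{N|b-w|^2}\Bigr),
\end{equation}
where $\chi_v=(-1)^{N\Im v}$, $v^{(0)}=v$ and $v^{(1)}=\bar v$
(\cite{Kenyon00}, \cite[Section~5.4]{Dubedat};
see~\cite[Section~2]{BI}).
\end{enumerate}

\subsection{Cyclic traces}
\label{sec:traces}

The \emph{upward cut} from a grid point $z_N$ goes $1/(4N)$ to the
right and then straight up. If $z_N$ lies on the line of section $r$,
this cut crosses exactly the edges that join layer $r$ to the vertices
of section $r$ above $z_N$. Downward cuts are defined in the same way.
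Rightward crossings are positive.

Fix points $z_i=(s_i,y_i)\in(0,1)^2\setminus\partial\Omega$ with
distinct $s_i$. Puncture the plane at the points $(z_i)_N$, and write
$r_i$ for their sections. If $z_i\in\Omega$, use the upward cut.
Otherwise use a direction in which the vertical ray from $z_i$ misses
$\overline\Omega$. A homeomorphism close to the identity carries these
cuts to the rays from the $z_i$, and identifies the laminations for
different $N$.

Put $\rho_i=\sqrt{s_i/(1-s_i)}$. Let $\sigma_i$ be the set of $q$ with
$|q|=\rho_i$ whose image~\eqref{eq:q} lies on the ray from $z_i$,
oriented counterclockwise. If $z_i\in\Omega$ is the image of
$q_i\in\HH$, this is the arc from $\bar q_i$ through $\rho_i$ to
$q_i$. Otherwise it is empty. Call $(i_1,\dots,i_n)$ a \emph{cycle} if
cyclically consecutive indices differ, and put
\[
 \mathcal I(i_1,\dots,i_n)=\int_{\sigma_{i_1}}\!\!\cdots\int_{\sigma_{i_n}}
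 \prod_{l=1}^n\frac{d\zeta_l}{2\pi\ii(\zeta_l-\zeta_{l+1})},
 \qquad\zeta_{n+1}=\zeta_1 .
\]

\begin{lemma}[The diamond]\label{lem:aztec}
For $i\ne j$, the matrices $C_{ij}\|u_{r_j}\|/\|u_{r_i}\|$ have
Hilbert--Schmidt norms bounded in $N$. For every cycle,
$\tr(C_{i_1i_2}\cdots C_{i_ni_1})\to\mathcal I(i_1,\dots,i_n)$.
\end{lemma}

\begin{proof}
\emph{The inverse of $K$.}
We solve $Kp=f$, where $f$ equals $u_{r'+k}$ on section $r'$ and
vanishes elsewhere. Since $Uu_j'=u_j$ and $Wu_j'=u_{j+1}$,
equation~\eqref{eq:K} shows that
\[
 p_r=\bigl(\one_{\{k<0,\ r\ge r'\}}-\one_{\{k\ge0,\ r<r'\}}\bigr)
 u'_{r+k}.
\]
On section $r$, label the basis vector $\psi_{r+k}$ by $k$. As
$(K_ip)_{r_i}=P_iUp_{r_i}$, the rescaled $C_{ij}$ equals
$P_iG_{ij}P_j$, where $G_{ij}$ is diagonal with entries
\[
 G_{ij}(k)=
 \bigl(\one_{\{k<0,\ s_i>s_j\}}-\one_{\{k\ge0,\ s_i<s_j\}}\bigr)\,
 \frac{\|u_{r_i+k}\|/\|u_{r_i}\|}{\|u_{r_j+k}\|/\|u_{r_j}\|}.
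\]
Entries with an index out of range are zero. By~\eqref{eq:gap},
$|G_{ij}(k)|\le e^{-|k||r_i-r_j|/N}$, which gives the
Hilbert--Schmidt bound. Since $\lambda_{r_i+k}\to1/\rho_i$ for fixed
$k$, the last fraction tends to $(\rho_i/\rho_j)^k$.

\emph{Entrywise limits.}
Identify the label $k$ with the function $e^{\ii k\theta}$ on the
circle $\zeta=\rho_ie^{\ii\theta}$. Summing a geometric series shows,
for either order of $s_i$ and $s_j$, that the limit of $G_{ij}$ is the
integral operator
\[
 g\longmapsto\int_{|\zeta'|=\rho_j}
 \frac{g(\zeta')\,d\zeta'}{2\pi\ii(\zeta-\zeta')} .
\]
The operator $P_i$ is the spectral projection of $\hat y$ onto a
half-line whose endpoint tends to $y_i$. Fix a trigonometric
polynomial $g$. By~\eqref{eq:jacobi}, the moments of the spectral
measure of $\hat y$ at the vector $g$ converge to those of the image
of $|g|^2d\theta/2\pi$ under $\zeta\mapsto y(\zeta)$. All these
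measures live on $[0,1]$ and the limit has no atoms. By polarization,
$P_i$ converges entrywise to multiplication by $\one_{\sigma_i}$.

\emph{The trace.}
The rescaling cancels around a cycle. The trace of
$P_{i_1}G_{i_1i_2}\cdots P_{i_n}G_{i_ni_1}$ is a sum over
$k\in\ZZ^n$ whose terms are bounded by $e^{-\eta\sum_l|k_l|}$ for some
$\eta>0$. Dominated convergence gives the trace of the limiting
operators, which is $\mathcal I(i_1,\dots,i_n)$.
\end{proof}

In the half-plane model we puncture at the $q_i$ with $z_i\in\Omega$,
and set $K_i=P_i=0$ for the other indices. Choose disjoint thin annuli
about the circles $|q|=\rho_i$. In the upper half of the $i$th one,
fix a simple path from $\rho_i$ to $q_i$ made of finitely many
horizontal and vertical segments. Rounded to the dual lattice, this
path is cut $i$. Crossings from its left to its right are positive.
These cuts are isotopic to the arcs $\sigma_i\cap\HH$, with positive
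crossings in the direction of increasing $s(q)$. So~\eqref{eq:q}
matches the monodromies in the two models.

\begin{lemma}[The half-plane]\label{lem:half}
In the half-plane model the $C_{ij}$, $i\ne j$, have bounded
Hilbert--Schmidt norms, and for every cycle
$\tr(C_{i_1i_2}\cdots C_{i_ni_1})\to\mathcal I(i_1,\dots,i_n)$.
\end{lemma}

\begin{proof}
These matrices have size $O(N)$ and entries $O(1/N)$, which gives the
bound. If a step $\Delta\in\mathbb C$ of cut $i$ crosses the edge
$wb$, then $K_i(w,b)=\Delta/\ii$. The trace is thus the sum of
$\prod_l(\Delta_l/\ii)K^{-1}(b_l,w_{l+1})$ over one step of each cut
in the cycle. Insert~\eqref{eq:half-inverse}; the total error is
$O(1/N)$. Each step then carries a factor
$(-\chi_b)^\mu(-\chi_w)^\nu\Delta/(2\pi\ii)$, and the Cauchy factors
are smooth functions of the positions.

If $\mu\ne\nu$, the sign alternates along each straight segment, so
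these terms sum to $O(1/N)$. If $\mu=\nu=0$ the factor is
$\Delta/(2\pi\ii)$. If $\mu=\nu=1$ it is $-\bar\Delta/(2\pi\ii)$ and
the position is conjugated. We obtain Riemann sums for the integrand
of $\mathcal I$ along paths from $\bar q_i$ through $\rho_i$ to $q_i$.
Cauchy's theorem moves each path to $\sigma_i$ within its annulus.
\end{proof}

\begin{proposition}[Finite-puncture law]\label{prop:punctures}
Let $z_1,\dots,z_m\in(0,1)^2\setminus\partial\Omega$ have distinct
first coordinates. The lamination of $\mathcal L_N$ at the points
$(z_i)_N$ converges in law to that of $\mathcal C$ at the points
$z_i$.
\end{proposition}

\begin{proof}
In either model, split the block matrix in~\eqref{eq:kenyon} into its
diagonal part $B$ and its off-diagonal part $O$. From $A_i^2=0$ we get
$B^2=BO=0$. Hence $1+B+O=(1+B)(1+O)$ and $F(A)=\det(1+O)$.

Regard $\det(1+O)$ as a polynomial in arbitrary matrices $A_i$. It is
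unchanged by the rescaling in Lemma~\ref{lem:aztec}, which is a
conjugation. Since $\tr O=0$, we have
$|\det(1+O)|\le\exp(\frac12\|O\|_{\rm HS}^2)$. So these polynomials
form a normal family. In a fixed neighbourhood of $A=0$,
\[
 \log\det(1+O)=\sum_{n\ge2}\frac{(-1)^{n+1}}n\sum_{\text{cycles}}
 \tr(C_{i_1i_2}\cdots C_{i_ni_1})\,\tr(A_{i_1}\cdots A_{i_n}).
\]
By the two lemmas the Taylor coefficients have the same limits in both
models. The difference of the two correlators therefore tends to zero
locally uniformly.

Carry the half-plane loops into $\Omega$ by~\eqref{eq:q}. Each
correlator is then a finite sum $\sum_\Gamma\PP\{\Gamma\}t_\Gamma$
over laminations of the plane punctured at $z_1,\dots,z_m$.
By~\ref{Q:coeff} the two probabilities of each $\Gamma$ differ by
$o(1)$, and~\ref{Q:half} identifies their limit.
\end{proof}

\section{Proof of the global curve limit}
\label{sec:curves}

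\subsection{Subsequential limits and their interiors}

Let $f_{N,j}(z)$ be $1$ if $\gamma_{N,j}$ surrounds $z_N$, and $0$
otherwise. Its restriction to $Q=[0,1]^2$ belongs to
$\mathcal F=\{f\in L^2(Q):0\le f\le1\}$, which is compact and
metrizable in the weak topology. By Corollary~\ref{cor:tight} and
Skorokhod's theorem, every subsequence has a further subsequence and a
coupling in which, almost surely,
\[
 \gamma_{N,j}\to\gamma_j\ \text{ in }d_{\rm curv},\qquad
 f_{N,j}\to f_j\ \text{ weakly},\qquad\text{for every }j .
\]
We fix this subsequence and coupling. The same corollary and the
ordering of the loops show that $\diam\gamma_j\to0$ almost surely.
Thus, for each $\epsilon>0$, the ranks $j$ with
$\diam\gamma_{N,j}\ge\epsilon$ are almost surely bounded in $N$.

\begin{lemma}[Interiors]\label{lem:interiors}
One can couple $\mathcal C$ with these variables so that almost surely
there is a bijection $j\mapsto C_j$ from $\{j:f_j\ne0\}$ to the loops
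of $\mathcal C$ with $f_j=\one_{\Int C_j}$. Moreover
$f_{N,j}\to f_j$ in $L^1$ for every $j$.
\end{lemma}

\begin{proof}
For rational $\epsilon>0$, $k\ge2$ and monomials $g_3,\dots,g_k$ on
$Q$, put
\[
 \varphi(z_1,\dots,z_k)=\one_{\{|z_1-z_2|>\epsilon\}}
 \prod_{i\ge3}g_i(z_i),\qquad
 \mathcal M_N(\varphi)=\int_{Q^k}\varphi\,\sum_jf_{N,j}^{\otimes k}.
\]
Only boundedly many ranks contribute, so almost surely
$\mathcal M_N(\varphi)\to\mathcal M(\varphi)
:=\sum_j\int\varphi f_j^{\otimes k}$. Define
$\mathcal M_{\mathcal C}(\varphi)$ in the same way from the functions
$\one_{\Int C}$, $C\in\mathcal C$.

\emph{Equality in law.}
Replace the integral defining $\mathcal M_N(\varphi)$ by the average
of its integrand at $n$ independent uniform points of $Q^k$. The
supremum of the integrand is tight by Corollary~\ref{cor:tight}. So
the error tends to zero in probability as $n\to\infty$, uniformly in
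$N$. The same holds for $\mathcal C$. The sum
$\sum_jf_{N,j}^{\otimes k}$ counts the loops around $k$ given points
and is a function of the lamination. By
Proposition~\ref{prop:punctures}, for fixed $n$ the averages converge
in law to those of $\mathcal C$, jointly for finitely many $\varphi$.
Hence the countable families $\mathcal M$ and $\mathcal M_{\mathcal C}$
have the same law. Couple $\mathcal C$ so that they are equal.

\emph{Recovering the functions.}
By the Stone--Weierstrass theorem on $\mathcal F$, the family
$\mathcal M$ determines the finite measures
\[
 \sum_j\Bigl(\int_{|z_1-z_2|>\epsilon}f_j\otimes f_j\Bigr)\delta_{f_j}.
\]
Letting $\epsilon\downarrow0$, it determines the multiset of nonzero
$f_j$. This gives the bijection. Finally, weak convergence in
$\mathcal F$ to an indicator function implies convergence in $L^1$.
\end{proof}

\subsection{Double steps}

Fix $c,h$ and the inner slab $\Sigma$ as in Section~\ref{sec:rare}.
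The \emph{core} is the infinite strip $\{|s-c|<h\}$. For a directed
path $\alpha$ and a point $z$ of the core, let $\vartheta_\alpha(z)$
be the signed number of crossings of $\alpha$ with the upward cut from
$z_N$. For a closed path this is minus the winding number about $z_N$.
For $\delta>0$ write $\nabla g(s,y)=g(s,y+\delta)-g(s,y)$.

Let $B_{N,\delta}$ be the event that the loops of $\mathcal L_N$ have
four non-overlapping subarcs $\alpha_1,\dots,\alpha_4$, each running
from $\{s\le c-5h\}$ to $\{s\ge c+5h\}$, such that
\begin{equation}\label{eq:bad}
 \nabla\vartheta_{\alpha_1}\ne0,\qquad
 \nabla\vartheta_{\alpha_2}\ne0,\qquad
 \nabla\vartheta_{\alpha_3}=\nabla\vartheta_{\alpha_4}=0
\end{equation}
on a subset of the core of area at least $h\delta$. The last two arcs
serve only to balance the flux.

\begin{lemma}[Two arcs rarely run together]\label{lem:double}
$\lim_{\delta\downarrow0}\limsup_N\PP(B_{N,\delta})=0$.
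\end{lemma}

\begin{proof}
A pair of matchings of $\Sigma$ consists of doubled edges, closed
loops and directed open paths. Let $H$ be the sum of
$\vartheta_\alpha$ over the open paths; this is their height function.
Let $E$ be the set of pairs of zero flux for which $|\nabla H|\ge2$ on
a subset of the core of area at least $h\delta/4$.

\emph{The event $E$ is rare.}
For $(M^1,M^2)$ itself, $H=\sum\pm f_{N,j}$ on the core, where the sum
is over the loops not contained in $\Sigma$. For large $N$ such a loop
contributes only if its diameter is at least $h/2$. So only ranks
$j\le j_0$ occur, with $j_0$ almost surely finite. Then
$|\nabla H|\le\sum_{j\le j_0}|\nabla f_{N,j}|$, and this bound
converges in $L^1$ to $\sum_{j\le j_0}|\nabla f_j|$, with $f_j$
extended by zero. The limit is at most $1$ if $\delta$ is smaller than
the distances between the disjoint curves $C_j$, $j\le j_0$. Hence
$\lim_{\delta\downarrow0}\limsup_N\PP(E)=0$.

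\emph{The inclusion $B_{N,\delta}\subset E^*$.}
The ends of $\alpha_i$ lie on deep arches, so each strand is contained
in $\alpha_i$ or does not overlap it. For signs $\xi_1,\xi_2$ put
$\xi_3=-\xi_1$ and $\xi_4=-\xi_2$. Direct the strands of $\alpha_i$
along $\alpha_i$ or against it according to $\xi_i$. Together they
carry the flux $\sum\xi_i=0$. Every other strand carries flux $0$ or
$\pm1$, and the total flux is always even. So we can fix directions
for the other strands that make the flux zero.

Where~\eqref{eq:bad} holds, we now have
\[
 \nabla H=\xi_1\nabla\vartheta_{\alpha_1}
 +\xi_2\nabla\vartheta_{\alpha_2}+R,
\]
with $R$ independent of $\xi_1,\xi_2$. The largest and the smallest of
these four values differ by at least $4$, so one of them has modulus
at least $2$. Some choice of signs works on a quarter of the area, and
it produces a pair in $E$. Proposition~\ref{prop:rare} completes the
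proof.
\end{proof}

Apply Fatou's lemma in $N$, and then along $\delta=1/k$. Almost
surely, for all rational $c,h$,
\begin{equation}\label{eq:as}
 \text{there are arbitrarily small $\delta$ such that
 $B_{N,\delta}$ fails for infinitely many $N$.}
\end{equation}
By~\eqref{eq:reflection}, the same holds for horizontal slabs. We fix
an outcome with these properties and those of
Lemma~\ref{lem:interiors}, in which also every rational point of
$\Omega$ lies inside infinitely many loops of $\mathcal C$, and all
these loops have zero area. Parametrize the loops so that
$\gamma_{N,j}\to\gamma_j$ uniformly.

\subsection{Cancelling arcs}

Let $\alpha,\alpha'$ be the restrictions of some $\gamma_j$ to
non-overlapping parameter intervals. Suppose that $\alpha$ runs from
$p$ to $p'\ne p$ and that $\alpha'$ runs from $p'$ to $p$. Join the
corresponding arcs $\alpha_N,\alpha_N'$ of $\gamma_{N,j}$ into a
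closed path by two straight segments, of vanishing length, near $p$
and $p'$. We say that $\alpha$ and $\alpha'$ \emph{cancel} if, for $z$
in a fixed neighbourhood of $\alpha$ and outside a set of area $o(1)$,
the winding number of this path about $z_N$ does not depend on $z$. A
\emph{chord} is a nonempty intersection of $\Omega$ with a vertical or
horizontal line.

\begin{lemma}[No cancellation]\label{lem:cancel}
If $\alpha$ contains no chord, then $\alpha$ and $\alpha'$ do not
cancel.
\end{lemma}

\begin{proof}
Suppose they do. By symmetry we may assume that $p$ and $p'$ have
different first coordinates. Choose a rational $c$ strictly between
them.

\emph{Two balancing arcs.}
Take a rational point $z_*\in\Omega\cap\{s=c\}$ off $\alpha$. It lies
in $\Int C_k$ for infinitely many $k$. By Lemma~\ref{lem:interiors},
$\Int C_k$ is contained in the convex hull of $\gamma_k$. Since
$\diam\gamma_k\to0$, some such $\gamma_k$ is disjoint from $\alpha$,
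and it has points strictly on both sides of the line $s=c$. Choose a
rational $h$ so that two such points, as well as $p$ and $p'$, are
farther than $5h$ from this line. The two points divide $\gamma_{N,k}$
into arcs $\alpha_3,\alpha_4$. Put $\alpha_1=\alpha_N$ and
$\alpha_2=\alpha_N'$, and direct all four arcs from left to right.

\emph{The area.}
On each vertical line of the core, $\vartheta_{\alpha_1}$ is $1$ far
below and $0$ far above. So $\nabla\vartheta_{\alpha_1}\ne0$ at some
point of every progression $y+\delta\ZZ$ on that line. The set
$\{\nabla\vartheta_{\alpha_1}\ne0\}$ therefore has area at least
$2h\delta$. It lies within distance $\delta+o(1)$ of $\alpha$. For
small $\delta$ and large $N$, both $\nabla\vartheta_{\alpha_3}$ and
$\nabla\vartheta_{\alpha_4}$ vanish on it. The two closing segments
avoid the core, so cancellation gives
$\nabla\vartheta_{\alpha_2}=\nabla\vartheta_{\alpha_1}$ on this set,
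apart from an area $o(1)$. Thus, for every small $\delta$, the event
$B_{N,\delta}$ occurs for all large $N$. This
contradicts~\eqref{eq:as}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Traces.}
Put $C_j=\varnothing$ when $f_j=0$. Suppose that $\gamma_j$ is
nonconstant and has a point off $C_j$. It then has infinitely many.
Choose one that is not among the four points of
$\partial\Omega\cap\partial Q$. A small disk about it misses $C_j$ and
contains no chord. Let $\alpha$ be a subarc of $\gamma_j$ in this disk
with distinct ends, and let $\alpha'$ be the complementary arc. On the
disk $f_{N,j}$ converges in $L^1$ to a constant, so $\alpha$ and
$\alpha'$ cancel. This contradicts Lemma~\ref{lem:cancel}. Hence
$\gamma_j$ is constant when $f_j=0$. When $f_j\ne0$ it is nonconstant,
and so it takes its values in $C_j$.

\emph{Order of traversal.}
Let $f_j\ne0$. For $z\in\Int C_j$, the winding number of
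$\gamma_{N,j}$ about $z_N$ is eventually that of $\gamma_j$ about $z$.
Its modulus $f_{N,j}(z)$ tends to $1$ in measure. So $\gamma_j$ has
degree $\pm1$ as a map into $C_j$. Write $\gamma_j=\kappa\circ g$,
where $\kappa:\mathbb R/\ZZ\to C_j$ is a homeomorphism and
$g:\mathbb R\to\mathbb R$ is continuous with $g(t+1)=g(t)+1$.

If $g$ is not nondecreasing, there are $t<t'<t+1$ with $g(t)>g(t')$.
Take a nondegenerate closed interval $J\subset(g(t'),g(t))$ of length
less than $1$. The function $g$ crosses $J$ downwards during $[t,t']$
and upwards during $[t',t+1]$. These crossings give non-overlapping
arcs $\alpha,\alpha'$ that run through the Jordan arc $\kappa(J)$ in
opposite directions. Their concatenation has winding number zero off
$\kappa(J)$, which has zero area, so they cancel. A compact subset of
$\Omega$ contains no chord, and this again contradicts
Lemma~\ref{lem:cancel}. Hence $g$ is nondecreasing. It is the uniform
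limit of the homeomorphisms $(1-\epsilon)g+\epsilon\,\mathrm{id}$, so
$d_{\rm curv}(\gamma_j,\kappa)=0$.

\emph{Conclusion.}
Given $\epsilon>0$, choose $j_0$ with $\diam\gamma_{j_0}<\epsilon$.
Pair $\gamma_{N,j}$ with $C_j$ for each $j<j_0$ with $f_j\ne0$. For
large $N$ the paired loops are within $\epsilon$ of each other, and
all other loops of $\mathcal L_N$ and of $\mathcal C$ have diameter
less than $\epsilon$. Thus
$d_{\rm coll}(\mathcal L_N,\mathcal C)\to0$ almost surely in the
coupling. Every subsequence has a further subsequence with such a
coupling, which proves the theorem.\qed

\begin{thebibliography}{99}
\small
\bibitem{AB} M.~Aizenman and A.~Burchard, H\"older regularity and
dimension bounds for random curves, \emph{Duke Math. J.} 99 (1999).

\bibitem{BW} T.~Bai and Y.~Wan, On the crossing estimates for simple
conformal loop ensembles, \emph{Int. Math. Res. Not.} (2023);
arXiv:2106.11088.

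\bibitem{BC} M.~Basok and D.~Chelkak, Tau-functions \`a la Dub\'edat
and probabilities of cylindrical events for double-dimers and CLE(4),
\emph{J. Eur. Math. Soc.} 23 (2021), 2787--2832.

\bibitem{BI} M.~Basok and K.~Izyurov, Nesting of double-dimer loops:
local fluctuations and convergence to the nesting field of CLE(4),
arXiv:2501.01574.

\bibitem{BD} J.~Breuer and M.~Duits, Central limit theorems for
biorthogonal ensembles and asymptotics of recurrence coefficients,
\emph{J. Amer. Math. Soc.} 30 (2017).

\bibitem{Dubedat} J.~Dub\'edat, Double dimers, conformal loop
ensembles and isomonodromic deformations, \emph{J. Eur. Math. Soc.} 21
(2019); arXiv:1403.6076.

\bibitem{Duits} M.~Duits, On global fluctuations for non-colliding
processes, \emph{Ann. Probab.} 46 (2018); arXiv:1510.08248.

\bibitem{Johansson} K.~Johansson, The arctic circle boundary and the
Airy process, \emph{Ann. Probab.} 33 (2005).

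\bibitem{Kenyon00} R.~Kenyon, Conformal invariance of domino tiling,
\emph{Ann. Probab.} 28 (2000).

\bibitem{Kenyon} R.~Kenyon, Conformal invariance of loops in the
double-dimer model, \emph{Comm. Math. Phys.} 326 (2014);
arXiv:1105.4158.

\bibitem{Kuperberg} G.~Kuperberg, Kasteleyn cokernels,
\emph{Electron. J. Combin.} 9 (2002); arXiv:math/0108150.

\bibitem{Li} Z.~Li, Double-dimer loops in the biased Aztec diamond
converge to a diffeomorphic image of nested $\CLE_4$,
arXiv:2611.31210.

\bibitem{Li2} Z.~Li, Double-dimer loops on isoradial double graphs in
simply and multiply connected domains, arXiv:2612.46565.

\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric Functions and
Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{HP} OpenAI, The curve scaling limit of half-plane double
dimers, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Sheffield} S.~Sheffield, Exploration trees and conformal loop
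ensembles, \emph{Duke Math. J.} 147 (2009).

\bibitem{SW} S.~Sheffield and W.~Werner, Conformal loop ensembles: the
Markovian characterization and the loop-soup construction,
\emph{Ann. of Math.} 176 (2012).
\end{thebibliography}

\end{document}
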